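\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\ind}{\mathbf{1}}

\title{Who Blocks Whom?\\ Correlation-Robust Posted Prices Beyond a Single Item}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller faces $n$ single-parameter bidders and may serve any set of them from a given downward-closed family. She knows the distribution of each bidder's value but not how the values are correlated, and she evaluates a mechanism by its revenue under the worst correlation. For a single item, Bei, Gravin, Lu and Tang (2019) showed that sequential posted prices are a $4.78$-approximation to the optimal truthful mechanism. We determine, up to a constant factor, how much posted prices lose under general constraints. If at most $r$ bidders can be served together, the worst-case ratio is $\Theta(\log r)$. More generally, it is $\Theta(\log \ell)$ for $\ell$-extendible constraints, which include intersections of $\ell$ matroids and packings of bundles of size $\ell$. The upper bound uses deterministic prices and allows arbitrary finitely supported marginals, and the lower bound holds even for randomized prices. For every matroid we obtain a ratio of $2$, and prices with ratio $2+\varepsilon$ can be found in polynomial time.
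\end{abstract}

\section{Introduction}

Much of Algorithmic Mechanism Design asks how well a simple mechanism can stand in for an optimal one. Among the simplest are \emph{sequential posted-price mechanisms} (SPMs). The seller fixes a price for each bidder, visits the bidders from the highest price to the lowest, and makes a take-it-or-leave-it offer to each bidder whom she can still serve. When values are independent, SPMs earn a constant fraction of the revenue of Myerson's auction~\cite{Myerson} for a single item, for identical units, and for any matroid constraint~\cite{CHMS,Yan}. These analyses rely on independence, which is hard for a seller to verify. When values follow a known correlated distribution, SPMs have no constant guarantee even for a single item~\cite{Adamczyk}.

Carroll~\cite{Carroll} proposed a model for a seller who has data on each value separately and no data on their dependence. She knows the marginal distributions, and a mechanism is judged by its expected revenue under the least favorable joint distribution with those marginals. Carroll solved this problem for one additive buyer. Gravin and Lu~\cite{GravinLu,GravinLuLetter} added a budget constraint and proposed extending the model to several buyers. Bei, Gravin, Lu and Tang~\cite{Bei} took the first step, for a single item. They observed that the optimal robust auction usually has no simple form, and proved that an SPM approximates it within a factor of $4.78$.

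To our knowledge, it has remained open whether such a guarantee survives beyond a single item, even for a supply of identical units. In this paper we answer the question for every downward-closed feasibility constraint.

The new difficulty is \emph{blocking}. With one item, an early sale only prevents a cheaper one. With a general constraint, it can prevent many sales that together are worth far more. Suppose that the seller can serve either one large bidder or any subset of $100$ small bidders. The large bidder has value $2$, each small bidder has value $1$, and each of these values is present with probability $1/10$ and is $0$ otherwise. Pricing everyone at their value earns $9.2$ when the values are independent. If all the bidders are present at the same time, the same prices earn $0.2$.

Here the seller can simply drop the large bidder. In general she cannot drop every bidder who might block another, since most of her revenue may come from bidders who conflict with each other but buy at very different prices and with very different probabilities. Our first main result shows that blocking can always be controlled at a logarithmic cost. It is stated for \emph{$\ell$-extendible} constraints, in which making room for one more bidder requires removing at most $\ell$ others. Every constraint that allows at most $r$ winners is $r$-extendible.

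\begin{theorem}[See Theorem~\ref{thm:log}]
For every $\ell$-extendible constraint and all marginals, some deterministic SPM guarantees an $\Omega(1/\log(\ell+1))$ fraction of the best revenue that any truthful mechanism can guarantee.
\end{theorem}

The benchmark includes randomized mechanisms, and the marginals need not be regular or have a bounded ratio between their values. Our second result shows that the logarithm is necessary, and that a cleverer deterministic order of offers can remove very little of it.

\begin{theorem}[See Theorems~\ref{thm:knapsack} and~\ref{thm:anyorder}]
There are instances with at most $r$ winners in which every SPM, even with randomized prices, loses a factor of $\Omega(\log r)$. There are also instances in which every deterministic posted-price mechanism loses a factor of $(\log r)^{1-o(1)}$, even if it chooses its order and its prices adaptively.
\end{theorem}

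Together these results show that the worst-case ratio of SPMs is $\Theta(\log \ell)$. For small $\ell$ the constant matters more than the growth rate, and our third result gives a much better constant by a different argument.

\begin{theorem}[See Theorem~\ref{thm:system}, Corollary~\ref{cor:matroid} and Proposition~\ref{prop:poly}]
For every matroid constraint and all marginals, some deterministic SPM is a $2$-approximation, and a $(2+\varepsilon)$-approximation can be found in randomized polynomial time. For every $\ell$-extendible constraint, an SPM with independent random prices is an $(\ell+1)$-approximation.
\end{theorem}

Thus posted prices are a $2$-approximation for any number of identical units and a $3$-approximation for matchings. A single item is a matroid of rank one, so the theorem also improves on the factor of $4.78$.

Both positive results rest on one way of bounding the optimum (Section~\ref{sec:adversary}). We split each marginal into a part that is determined by a common signal and a tail that stays unpredictable given the signal. A mechanism may extract all the welfare of the first part, but it gets only posted-price revenue from the tails. We do not claim that the constant $2$ is tight, and our lower bounds leave one natural class of mechanisms uncovered.

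\begin{open}
Can a posted-price mechanism that randomizes both its prices and its order of offers guarantee a constant fraction of the optimal robust revenue under every downward-closed constraint?
\end{open}

\subsection{Comparison with Posted Prices under Independence}

For independent values, Chawla, Hartline, Malec and Sivan~\cite{CHMS} proved that SPMs are a $2$-approximation for matroids and an $(\ell+1)$-approximation for intersections of $\ell$ matroids. Yan~\cite{Yan} improved the first factor to $e/(e-1)$ and extended the second to $\ell$-systems. The robust model changes both sides of the comparison: the SPM faces a harsher distribution, and so does the benchmark. Neither model's guarantees imply the other's.

The proofs also differ. Under independence, one prices each bidder so that she accepts with her probability of winning the optimal auction, and independence ensures that she is rarely blocked. In our model, bidders who each accept with a tiny probability may always accept together. For general constraints we therefore use no probabilistic argument about blocking. We choose prices for which blocking removes at most a third of the accepted offers' total price \emph{at every value profile}. This is what gives a dependence on $\ell$ that is logarithmic rather than linear.

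\subsection{Other Related Work}

The closest work is that of Bei et al.~\cite{Bei}. He and Li~\cite{HeLi} and Zhang~\cite{Zhang} also study correlation-robust auctions for a single item, mainly second-price auctions with reserves. When the joint distribution is known, Ronen's lookahead auction~\cite{Ronen} is a $2$-approximation for a single item, and Chawla, Fu and Karlin~\cite{CFK} extend it to matroids. Those mechanisms use each bidder's distribution conditional on the other bids, which our seller does not know. Pairwise independence is an intermediate assumption, under which posted prices and prophet inequalities are studied in~\cite{CGLW,DKP,AbdallahWajc}.

Several earlier ideas enter our proofs. The split of each marginal into two parts is in the spirit of Ronen's analysis~\cite{Ronen} and of the core--tail decomposition of Li and Yao~\cite{LiYao}. Section~\ref{sec:matroid} compares a profile with an independent copy of itself, as in the matroid prophet inequality of Kleinberg and Weinberg~\cite{KW}, and it uses a threshold inequality for the greedy algorithm of the kind introduced by Lucier and Borodin~\cite{LB}. In Theorem~\ref{thm:anyorder} the correlation follows the edges of a graph so that only the revenue of an independent set survives. Babaioff, Feldman, Gonczarowski, Lucier and Talgam-Cohen~\cite{BFGLT} used such a correlation against item prices for a unit-demand buyer. We combine it with the local-ratio argument of Bar-Noy et al.~\cite{BarNoy} and a theorem of Steiner~\cite{Steiner}.

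\section{Preliminaries}

\subsection{Model}

\paragraph{Problem instance.}
An instance consists of a set $N=\{1,\dots,n\}$ of bidders, a nonempty downward-closed family $\I\subseteq 2^N$ of \emph{feasible} sets, and marginals $F_1,\dots,F_n$. Each $F_i$ has a finite support $V_i\subset\mathbb{R}_{\ge0}$. We write $q_i(p)=\Pr_{v_i\sim F_i}[v_i\ge p]$. A joint distribution $F$ of $v=(v_1,\dots,v_n)$ is \emph{compatible} if it has these marginals. For $y\in\mathbb{R}_{\ge0}^n$, let
\[
W(y)=\max_{S\in\I}\sum_{i\in S}y_i .
\]
The function $W$ is monotone, positively homogeneous and subadditive.

\paragraph{Feasibility constraints.}
The \emph{rank} of $\I$ is the largest size of a feasible set. We write $A+i$ for $A\cup\{i\}$.

\begin{definition}[Mestre~\cite{Mestre}]
Let $\ell\ge1$ be an integer. The family $\I$ is \emph{$\ell$-extendible} if, whenever $A\subseteq B\in\I$, $i\notin B$ and $A+i\in\I$, there is a set $Y\subseteq B\setminus A$ with $|Y|\le\ell$ and $(B\setminus Y)+i\in\I$. It is an \emph{$\ell$-system} if $|A|\le\ell|S|$ whenever $A$ is a feasible subset of some $U\subseteq N$ and $S$ is a maximal feasible subset of $U$.
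\end{definition}

A family of rank at most $r$ is $r$-extendible, since we may take $Y=B\setminus A$. Matroids are $1$-extendible. Intersections of $\ell$ matroids are $\ell$-extendible, and so is the constraint of single-minded bidders who want publicly known bundles of at most $\ell$ items. Every $\ell$-extendible family is an $\ell$-system~\cite{Mestre}.

\paragraph{Mechanisms.}
A mechanism $M$ maps each profile $v\in\prod_iV_i$ to a distribution over feasible sets and to expected payments $t_i(v)$. Let $x_i(v)$ be the probability that $i$ is served. We require dominant-strategy truthfulness and ex-post individual rationality, both in expectation over the mechanism's coins:
\[
v_ix_i(v)-t_i(v)\ \ge\ \max\bigl\{0,\ v_ix_i(v_i',v_{-i})-t_i(v_i',v_{-i})\bigr\}\qquad\text{for all }i,\ v,\ v_i'.
\]

\subsection{The Max-Min Revenue Problem}

\paragraph{Objective.}
Let $\Rev(M,F)=\E_{v\sim F}[\sum_it_i(v)]$. The \emph{guarantee} of $M$ and the \emph{optimal guarantee} are
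\[
R(M)=\min_{F\text{ compatible}}\Rev(M,F),\qquad R^*=\sup_MR(M).
\]
We think of $F$ as chosen by an \emph{Adversary} who knows $M$ but not its coins. A mechanism is an \emph{$\alpha$-approximation} if $R(M)\ge R^*/\alpha$.

\paragraph{Sequential posted prices.}
For a weight vector $y\in\mathbb{R}^n_{\ge0}$, the \emph{greedy algorithm} scans the bidders of positive weight in nonincreasing order of weight, breaking ties by index. It keeps each bidder who can feasibly be added to those already kept. Let $S(y)$ be its output and let $g(y)=\sum_{i\in S(y)}y_i$.

The SPM with prices $p\in(0,\infty]^n$ visits the bidders in nonincreasing order of price, again breaking ties by index. It offers service at price $p_i$ to each bidder $i$ who can still be served, and $i$ accepts if $v_i\ge p_i$. Its revenue at $v$ is therefore $g(y)$, where $y_i=p_i$ if $v_i\ge p_i$ and $y_i=0$ otherwise. We write $R(p)$ for its guarantee. A \emph{randomized} SPM draws $p$ from a distribution, independently of $v$. All these mechanisms are truthful and individually rational.

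\paragraph{Offers.}
An \emph{offer} is a pair $e=(i,p)$ with $p\in V_i$ and $p>0$. Its \emph{sale probability} is $q_e=q_i(p)>0$ and its \emph{revenue} is $\rho_e=p\,q_e$. There are finitely many offers.

\section{The Adversary's Covers, and Upper Bounds on the Optimal Guarantee}\label{sec:adversary}

To bound $R^*$ from above, it is enough to find one compatible distribution on which all mechanisms do badly. Independence is a poor choice when there are many bidders, because it makes the welfare large. Perfect correlation is also a poor choice, because the other bids then reveal each value. The following definition lets the Adversary mix the two.

\begin{definition}
A \emph{cover} consists of a bounded random vector $c\in\mathbb{R}^n_{\ge0}$ and numbers $\tau_1,\dots,\tau_n\ge0$ such that
\begin{equation}\label{eq:cover}
q_i(p)\ \le\ \Pr[c_i\ge p]+\frac{\tau_i}{p}\qquad\text{for every offer }(i,p).
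\end{equation}
Its \emph{cost} is $\E[W(c)]+\sum_i\tau_i$.
\end{definition}

\begin{theorem}\label{thm:cover}
For every cover there is a compatible distribution $F$ such that $\Rev(M,F)$ is at most the cost of the cover for every mechanism $M$. In particular, $R^*$ is at most the cost of any cover.
\end{theorem}

The proof uses two lemmas. The first builds the distribution.

\begin{lemma}\label{lem:signal}
For every cover, one can define on a common probability space a signal $\omega$ that determines $c$, values $v_1,\dots,v_n$, and functions $\sigma_i(\omega)\ge0$, such that:
\begin{enumerate}
\item[(i)] $v_i$ has distribution $F_i$, and $v_1,\dots,v_n$ are independent given $\omega$;
\item[(ii)] $\E[\sigma_i(\omega)]=\tau_i$;
\item[(iii)] almost surely, $p\cdot\Pr[v_i\ge p\mid\omega]\le\sigma_i(\omega)$ for all $p>c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_i$ be the nondecreasing quantile function of $c_i$. By randomizing within the atoms of $c_i$, we obtain a uniform variable $U_i\in(0,1)$ with $c_i=\gamma_i(U_i)$ almost surely. Let $\omega=(c,U_1,\dots,U_n)$. We first define a value $\tilde v_i$ that may be too large.

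If $\tau_i=0$, let $\tilde v_i=c_i$ and $\sigma_i=0$. Otherwise, let
\[
u^*=\sup\{u\in(0,1):u\,\gamma_i(u)\le\tau_i\},\qquad p^*=\tau_i/u^*.
\]
We have $u^*>0$ because $\gamma_i$ is bounded. Since $\gamma_i$ is nondecreasing, $\gamma_i(u)\le p^*$ for $u<u^*$ and $\gamma_i(u)\ge p^*$ for $u>u^*$. Let $Y_i\ge1$ be independent of everything else, with $\Pr[Y_i\ge y]=1/y$ for $y\ge1$. Define
\[
(\tilde v_i,\sigma_i)=\begin{cases}(p^*Y_i,\ p^*)&\text{if }U_i<u^*,\\ (c_i,\ 0)&\text{otherwise.}\end{cases}
\]
Then $\E[\sigma_i]=u^*p^*=\tau_i$, and (iii) holds for $\tilde v_i$ in both cases. For $p\le p^*$ we have $\Pr[\tilde v_i\ge p]=1$. For $p>p^*$, the event $c_i\ge p$ implies $U_i\ge u^*$, so
\[
\Pr[\tilde v_i\ge p]=\Pr[c_i\ge p]+u^*\cdot\frac{p^*}{p}=\Pr[c_i\ge p]+\frac{\tau_i}{p}.
\]

Whether or not $\tau_i=0$, inequality~\eqref{eq:cover} now gives $\Pr[\tilde v_i\ge p]\ge q_i(p)$ for every $p\in V_i$. Hence $\tilde v_i$ stochastically dominates $F_i$. Using only $\tilde v_i$ and fresh randomness private to bidder $i$, we can therefore draw $v_i\le\tilde v_i$ with distribution exactly $F_i$. Lowering the value preserves~(iii), and the values remain independent given $\omega$.
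\end{proof}

The second lemma is the standard fact that a posted price is optimal against one buyer~\cite{Myerson}. Appendix~\ref{app:omitted} proves it in the form we need.

\begin{lemma}\label{lem:onebuyer}
Let $(x,t)$ be a truthful and individually rational mechanism for one buyer whose random value $v$ lies in a finite set. Let $c,\sigma\ge0$ be numbers with $p\Pr[v\ge p]\le\sigma$ for all $p>c$. Then $\E[t(v)-c\,x(v)]\le\sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $F$ be the distribution of $v$ in Lemma~\ref{lem:signal}, and fix a mechanism $M$. Given $\omega$ and $v_{-i}$, bidder $i$ faces a truthful and individually rational one-buyer mechanism. By (i), her conditional distribution depends only on $\omega$. By (iii) and Lemma~\ref{lem:onebuyer},
\[
\E\bigl[t_i(v)-c_ix_i(v)\mid\omega,v_{-i}\bigr]\le\sigma_i(\omega).
\]
Since $x(v)$ comes from a distribution over feasible sets, $\sum_ic_ix_i(v)\le W(c)$. Taking expectations, summing over $i$ and using (ii) gives $\Rev(M,F)\le\E[W(c)]+\sum_i\tau_i$.
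\end{proof}

\section{Logarithmic Approximation for General Constraints}\label{sec:log}

In this section we prove our main upper bound.

\begin{theorem}\label{thm:log}
If $\I$ is $\ell$-extendible, then for all marginals there are deterministic prices $p$ with
\[
R(p)\ \ge\ \frac{R^*}{36\,\bigl(1+\ln(2\ell+1)\bigr)}.
\]
In particular, this holds with $\ell=r$ for every downward-closed family of rank at most $r$.
\end{theorem}

The theorem asserts that good prices exist, and one cannot expect to find them efficiently for all constraints. With deterministic values we have $R^*=W(v)$, so that task includes approximating a maximum independent set in a graph.

\subsection{Construction and Proof Outline}

Let $\Lambda=2\ell+1$. For an integer $a$, call $(\Lambda^{a-1},\Lambda^a]$ \emph{window $a$}. The \emph{box} $B_{a,b}$ consists of the offers $e=(i,p)$ whose price $p$ lies in window $a$ and whose revenue $\rho_e$ lies in window $b$.

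\begin{definition}
A \emph{schedule} is a set $T$ of offers, at most one for each bidder, such that for every box $B$ the bidders with an offer in $T\cap B$ form a feasible set. Its value is $\rho(T)=\sum_{e\in T}\rho_e$. Let $Z$ be the maximum value of a schedule.
\end{definition}

A schedule respects feasibility inside each box and ignores all conflicts between boxes. We compare both $R^*$ and the best SPM with $Z$.

The conflicts that a schedule ignores turn out to be cheap. Between boxes with similar prices, one side has much smaller revenue, and we can delete its conflicting offers in advance. Between boxes with very different prices, the SPM reaches the expensive offer first, and that sale pays for the at most $\ell$ sales it displaces. This gives prices with $R(p)\ge Z/9$ (Lemma~\ref{lem:prices}).

Conversely, an optimal schedule yields a cover (Lemma~\ref{lem:schedulecover}). The tails pay for every offer whose revenue is at most twice that of the bidder's scheduled offer. In each box, optimality limits the total revenue of any feasible set of the remaining offers. The Adversary covers all of these offers by scaling one vector by a common random factor. The sale probabilities in a box lie within a factor $\Lambda^2$ of each other, and the logarithm is the price of spanning that range.

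\subsection{Proof}

We begin with the upper bound on $R^*$, which uses only that $\I$ is downward-closed.

\begin{lemma}\label{lem:schedulecover}
$R^*\le4(1+\ln\Lambda)\,Z$.
\end{lemma}

\begin{proof}
Fix a schedule $T$ of value $Z$. Let $z_i$ be the revenue of bidder $i$'s offer in $T$, or $0$ if she has none. For a box $B$, let $Z_B=\rho(T\cap B)$. Then $\sum_iz_i=\sum_BZ_B=Z$.

Call an offer $e=(i,p)$ \emph{heavy} if $\rho_e>2z_i$. For a box $B$, let $h^B_i$ be the largest revenue of a heavy offer to $i$ in $B$, or $0$ if there is none. We claim that
\begin{equation}\label{eq:heavy}
W(h^B)\le2Z_B .
\end{equation}
Take a feasible set $S$ that attains $W(h^B)$ and has $h_i^B>0$ for all $i\in S$. Delete from $T$ all offers in $B$ and all offers to bidders in $S$. Then add, for each $i\in S$, a heavy offer in $B$ of revenue $h^B_i$. The result is a schedule, so
\[
Z\ \ge\ Z-Z_B+\sum_{i\in S}(h_i^B-z_i)\ \ge\ Z-Z_B+\tfrac12W(h^B).
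\]
This proves~\eqref{eq:heavy}.

Every offer $e$ in $B=B_{a,b}$ satisfies $\Lambda^{b-a-1}<q_e<\Lambda^{b-a+1}$. For $u\ge0$, define
\[
\phi_B(u)=\begin{cases}1/\max\{u,\Lambda^{b-a-1}\}&\text{if }u\le\Lambda^{b-a+1},\\0&\text{otherwise.}\end{cases}
\]
Then $\int_0^\infty\phi_B(u)\,du=1+2\ln\Lambda$, and $\phi_B(u)\ge1/q_e$ whenever $e\in B$ and $u\le q_e$. Draw $u$ uniformly from $[0,1]$ and set
\[
c=\sum_B\phi_B(u)\,h^B,\qquad\tau_i=2z_i .
\]
Only finitely many boxes are nonempty, so $c$ is bounded.

We check~\eqref{eq:cover} for an offer $e=(i,p)$. If $e$ is not heavy, then $q_e=\rho_e/p\le\tau_i/p$. If $e$ is heavy and lies in box $B$, then for all $u\le q_e$ we have $c_i\ge\phi_B(u)h_i^B\ge\rho_e/q_e=p$. Hence $\Pr[c_i\ge p]\ge q_e$.

So $(c,\tau)$ is a cover. By the subadditivity and homogeneity of $W$ and by~\eqref{eq:heavy}, its cost is at most
\[
\sum_B(1+2\ln\Lambda)\,W(h^B)+2Z\ \le\ 2(1+2\ln\Lambda)Z+2Z\ =\ 4(1+\ln\Lambda)Z .
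\]
Theorem~\ref{thm:cover} completes the proof.
\end{proof}

We next turn a schedule into prices. The following lemma handles both kinds of conflict between boxes.

\begin{lemma}\label{lem:layers}
Let $\I$ be $\ell$-extendible and let $y\in\mathbb{R}_{\ge0}^n$. Suppose that the positive entries of $y$ lie in windows whose indices all have the same parity. Suppose also that, for each $a$, the set $A_a$ of bidders with weight in window $a$ is feasible. Then $g(y)\ge\frac23\sum_iy_i$.
\end{lemma}

\begin{proof}
Fix a window $a$. Let $I$ and $J$ be the sets that the greedy algorithm holds just before and just after it scans $A_a$. A bidder who cannot be added at her turn cannot be added later, so $J$ is a maximal feasible subset of $I\cup A_a$. We first show that
\begin{equation}\label{eq:exchange}
|A_a\setminus J|\le\ell\,|I| .
\end{equation}
Start from the feasible set $D=A_a$ and insert the elements of $I$ one at a time. When we insert $i\in I$, the set $(D\cap J)+i$ is feasible because it lies in $J$. By extendibility, we can keep $D$ feasible by removing at most $\ell$ elements of $D\setminus J$. No element of $J$ is ever removed, so at the end $J\subseteq D\subseteq I\cup A_a$. By maximality, $D=J$. All of $A_a\setminus J$ has thus been removed, which proves~\eqref{eq:exchange}.

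By~\eqref{eq:exchange}, the weight rejected in window $a$ is at most $\ell\Lambda^a|I|$. Charge $\ell\Lambda^a$ to each member of $I$. A kept bidder $i$ in window $a'$ is charged only by the windows $a'-2,a'-4,\dots$, and $y_i>\Lambda^{a'-1}$. Her total charge is therefore at most
\[
\ell\,y_i\sum_{s\ge1}\Lambda^{1-2s}=\frac{\ell\Lambda}{\Lambda^2-1}\,y_i=\frac{2\ell+1}{4\ell+4}\,y_i\le\frac{y_i}2 .
\]
So the total rejected weight is at most $g(y)/2$.
\end{proof}

\begin{lemma}\label{lem:prices}
If $\I$ is $\ell$-extendible, there are deterministic prices $p$ with $R(p)\ge Z/9$.
\end{lemma}

\begin{proof}
Split an optimal schedule into four parts according to the parities of the box indices $(a,b)$. One part $T_1$ has $\rho(T_1)\ge Z/4$.

Fix a price window $a$. Give weight $\rho_e$ to each bidder whose offer $e\in T_1$ has its price in window $a$, and weight $0$ to all other bidders. The bidders whose weight lies in window $b$ come from the single box $B_{a,b}$, so they form a feasible set. By Lemma~\ref{lem:layers}, the greedy algorithm keeps a feasible set with at least two thirds of the weight. Do this for every $a$, and let $T_2$ be the set of offers kept. Then $\rho(T_2)\ge Z/6$, and for each price window the bidders of $T_2$ priced in that window form a feasible set.

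Post the offers in $T_2$, and give every other bidder the price $\infty$. Fix any profile $v$, and let $y_i=p_i$ if $v_i\ge p_i$ and $y_i=0$ otherwise. Subsets of feasible sets are feasible, so $y$ satisfies the hypotheses of Lemma~\ref{lem:layers}. The revenue at $v$ is thus
\[
g(y)\ \ge\ \frac23\sum_{(i,p)\in T_2}p\cdot\ind[v_i\ge p].
\]
Under every compatible distribution, the right-hand side has expectation $\frac23\rho(T_2)\ge Z/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Combine Lemmas~\ref{lem:schedulecover} and~\ref{lem:prices}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In both of our constructions each bidder has at most one positive value. The mechanism that beats posted prices is the following. It asks all bidders at once whether they would pay their positive value. It then serves a feasible set of the willing bidders with the largest total value, and charges each winner that value. This mechanism is truthful and individually rational, and its revenue at $v$ is $W(v)$. Hence in such instances
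\begin{equation}\label{eq:simul}
R^*\ \ge\ \min_{F\text{ compatible}}\E_F[W(v)].
\end{equation}
Its advantage over an SPM is that it sees all the answers before it commits to any sale.

\subsection{A Logarithmic Loss for Randomized Prices}

\begin{theorem}\label{thm:knapsack}
For every integer $L\ge1$ there is an instance of rank $L4^L\le8^L$ in which every randomized SPM has guarantee at most $\frac9LR^*$. Hence, for every $\ell\ge8$, SPMs lose a factor of at least $\frac19\lfloor\log_8\ell\rfloor$ on some $\ell$-extendible instance.
\end{theorem}

The constraint is a knapsack of capacity $L$. For $d=1,\dots,L$, \emph{class $d$} has $L4^d$ bidders, each of size $4^{-d}$. A bidder of class $d$ is \emph{active}, with value $2^{-d}$, with probability $2^{-d}$, and has value $0$ otherwise. A set is feasible if its total size is at most $L$, so the rank is $L4^L$. Each class exactly fills the knapsack and has total expected value $L$. The value per unit of size in class $d$ is $2^d$, so the bidders with the highest values make the worst use of the capacity.

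\begin{lemma}\label{lem:knapopt}
In this instance $R^*\ge L^2/4$.
\end{lemma}

\begin{proof}
We have $\E[\sum_iv_i]=L^2$ under every compatible distribution. By~\eqref{eq:simul}, it suffices to show that $\sum_iv_i\le4W(v)$ for every $v$. This is clear if all the active bidders fit together.

Otherwise, let $D$ be the largest index such that the active bidders of classes $D,\dots,L$ do not fit together. The active bidders of classes above $D$ do fit, so their total value is at most $W(v)$. Add active bidders of class $D$ to them for as long as possible. The resulting set has size at least $L-\frac14\ge\frac34L$ and value at least $2^D$ per unit of size, so $W(v)\ge\frac34L2^D$. The total value in classes $1,\dots,D$ is at most $L\sum_{d\le D}2^d<2L2^D\le\frac83W(v)$. Hence $\sum_iv_i\le\frac{11}3W(v)$.
\end{proof}

\begin{lemma}\label{lem:knapspm}
There is a compatible distribution on which every SPM earns at most $9L/4$.
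\end{lemma}

\begin{proof}
Draw $u$ uniformly from $[0,1]$, and make all of class $d$ active exactly when $u\le2^{-d}$. For $1\le D\le L$, let $E_D$ be the event that the active classes are exactly $1,\dots,D$. Then $\Pr[E_D]\le2^{-D}$, and outside these events nobody buys.

Fix the prices, and ignore the bidders whose price exceeds their positive value. Consider the run in which all bidders are active. Let $j$ be the first bidder who does not fit, and let $P$ be the set of bidders before $j$. If every bidder fits, let $P$ contain all of them. A bidder of class $d$ pays at most $2^{-d}\cdot2^{-d}$ in expectation, which is her size. So the bidders in $P$ pay at most $L$ in expectation, and we are done unless $j$ exists.

Let $\lambda$ be the integer with $2^{-\lambda-1}<p_j\le2^{-\lambda}$. We bound the revenue from the bidders outside $P$ on each event $E_D$.

Suppose first that $D\ge\lambda$. Every bidder in $P$ has a price above $2^{-\lambda-1}$, so she belongs to a class $d\le\lambda$ and is active. All of $P$ is therefore served. The remaining capacity is less than the size of $j$, which is at most $\frac14$. Active bidders pay at most $2^D$ per unit of size, so this event contributes at most $2^{-D}\cdot2^D/4=\frac14$. These events together contribute at most $L/4$.

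Suppose now that $D<\lambda$. Every active bidder has size at least $4^{-D}$, so there are at most $L4^D$ winners. Each winner outside $P$ pays at most $2^{-\lambda}$. This event contributes at most $2^{-D}\cdot L4^D\cdot2^{-\lambda}=L2^{D-\lambda}$, and these events together contribute at most $L$.

The total is at most $L+L/4+L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knapsack}]
The distribution in Lemma~\ref{lem:knapspm} does not depend on the prices, so the bound $9L/4$ also holds for randomized SPMs. Compare it with Lemma~\ref{lem:knapopt}. For the last statement take $L=\lfloor\log_8\ell\rfloor$, so that the rank is at most $\ell$.
\end{proof}

\subsection{Lower Bound Beyond the Price Order}

The knapsack instance exploits the convention that offers are made in decreasing order of price. We now drop this convention. An \emph{adaptive} posted-price mechanism makes at most one offer, at a positive price, to each bidder. It chooses the next bidder and price as a function of the earlier answers, and it must serve every bidder who accepts.

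For a graph $G$ with independence number $\alpha(G)$, the \emph{Hall ratio} and the \emph{fractional chromatic number} are
\[
h(G)=\max_{A\ne\emptyset}\frac{|A|}{\alpha(G[A])},\qquad
\chi_f(G)=\max\Bigl\{\sum_iz_i:\ z\ge0,\ \sum_{i\in S}z_i\le1\text{ for all independent }S\Bigr\}.
\]
Steiner~\cite{Steiner} proved that the maximum of $\chi_f(G)/h(G)$ over $n$-vertex graphs is $(\log n)^{1-o(1)}$.

\begin{theorem}\label{thm:anyorder}
Let $\I$ be the family of independent sets of a graph $G$. There are marginals on $\{0,1\}$ for which every deterministic adaptive posted-price mechanism has guarantee at most $\frac{h(G)}{\chi_f(G)}R^*$. Consequently, such mechanisms can lose a factor of $(\log n)^{1-o(1)}$ on instances with $n$ bidders, and hence with rank at most $n$.
\end{theorem}

\begin{proof}
Let $z$ attain $\chi_f(G)$, and give bidder $i$ value $1$ with probability $\pi_i=z_i/\chi_f(G)$. Then $\sum_i\pi_i=1$, and $\sum_{i\in S}\pi_i\le1/\chi_f(G)$ for every independent set $S$. Since $W(v)\ge\sum_iv_i/h(G)$, inequality~\eqref{eq:simul} gives $R^*\ge1/h(G)$.

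Fix a mechanism, and consider its run when every offer is refused. Rename the bidders so that $1,\dots,m$ are, in order, those who receive a price of at most $1$ in this run. Let $\Gamma(j)$ be the set of neighbors $k$ of $j$ with $k<j$. For $j=1,\dots,m$, define
\[
s_j=\max\Bigl\{0,\ \pi_j-\sum_{k\in\Gamma(j)}s_k\Bigr\},
\]
and set $s_j=\pi_j$ for $j>m$. Since $\sum_js_j\le1$, we can choose disjoint sets $E_1,\dots,E_n\subseteq[0,1]$ of measures $s_1,\dots,s_n$.

Draw a uniform point of $[0,1]$. Give bidder $j$ value $1$ on $E_j$. If $j\le m$, also give her value $1$ on a subset of $\bigcup_{k\in\Gamma(j)}E_k$ of measure $\pi_j-s_j$, which exists by the definition of $s_j$. She has value $0$ everywhere else. This distribution is compatible.

On $E_j$ with $j\le m$, the only bidders with value $1$ are $j$ and some of her later neighbors. The mechanism is refused until it reaches $j$, sells to $j$ for at most $1$, and then cannot sell to anyone else. Outside $E_1,\dots,E_m$, bidders $1,\dots,m$ have value $0$, so every offer is refused. The expected revenue is therefore at most $\sum_{j\le m}s_j$.

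Finally, scan $j=m,\dots,1$, and put $j$ in a set $S$ if $s_j>0$ and no neighbor of $j$ is already in $S$. The set $S$ is independent. Every $k\le m$ with $s_k>0$ lies in $S$ or in $\Gamma(j)$ for some $j\in S$. Hence
\[
\sum_{k\le m}s_k\ \le\ \sum_{j\in S}\Bigl(s_j+\sum_{k\in\Gamma(j)}s_k\Bigr)\ =\ \sum_{j\in S}\pi_j\ \le\ \frac1{\chi_f(G)}.\qedhere
\]
\end{proof}

\section{Matroids and Small Conflicts}\label{sec:matroid}

For small $\ell$, we get a better constant by reading the prices off the linear program for the cheapest cover.

\begin{theorem}\label{thm:system}
If $\I$ is an $\ell$-system, then for all marginals some SPM with independent random prices is an $(\ell+1)$-approximation.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:system}}

Restrict attention to covers in which $c$ takes values in the finite set $C=\prod_i(V_i\cup\{0\})$. Minimizing the cost of such a cover is a feasible and bounded linear program in the distribution of $c$ and the numbers $\tau_i$. Call its value $\mathrm{LP}$. By Theorem~\ref{thm:cover}, $R^*\le\mathrm{LP}$.

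Multiply constraint~\eqref{eq:cover} by $p$ and give it a dual variable $\xi_{ip}\ge0$. Give the constraint that the probabilities sum to $1$ a free dual variable $-\mu$. By duality, $\mathrm{LP}$ is the value of
\begin{align}
\text{maximize}\quad&\sum_{(i,p)}p\,q_i(p)\,\xi_{ip}-\mu\notag\\
\text{subject to}\quad&\sum_p\xi_{ip}\le1&&\text{for all }i,\notag\\
&\sum_{(i,p):\,p\le c_i}p\,\xi_{ip}\le W(c)+\mu&&\text{for all }c\in C,\label{eq:dual}
\end{align}
where $(i,p)$ ranges over the offers. Rounding a vector down to $C$ preserves the left-hand side of~\eqref{eq:dual} and does not increase $W$. So~\eqref{eq:dual} holds for all $c\in\mathbb{R}^n_{\ge0}$.

Fix an optimal solution $(\xi,\mu)$. Independently for each bidder $i$, post the price $p$ with probability $\xi_{ip}$, and the price $\infty$ with the remaining probability. To analyze these prices, we apply~\eqref{eq:dual} to the thresholds of the greedy algorithm.

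For $y\in\mathbb{R}^n_{\ge0}$ and $t>0$, let $S_t(y)=\{j\in S(y):y_j\ge t\}$. Let $\theta_i(y)$ be the largest $t>0$ such that $i\in S_t(y)$ or $S_t(y)+i\notin\I$, and let $\theta_i(y)=0$ if there is no such $t$. The sets $S_t(y)$ grow as $t$ decreases, so this condition holds exactly for $0<t\le\theta_i(y)$.

\begin{lemma}\label{lem:thresholds}
Let $\I$ be an $\ell$-system.
\begin{enumerate}
\item[(i)] $W(\theta(y))\le\ell\,g(y)$ for every $y$.
\item[(ii)] If $y$ and $y'$ agree outside coordinate $i$ and $y_i>\theta_i(y')$, then $i\in S(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t>0$, the set $S_t(y)$ is a maximal feasible subset of $\{i:\theta_i(y)\ge t\}$. Thus every feasible set $A$ satisfies
\[
\sum_{i\in A}\theta_i(y)=\int_0^\infty\bigl|\{i\in A:\theta_i(y)\ge t\}\bigr|\,dt\ \le\ \ell\int_0^\infty|S_t(y)|\,dt=\ell\,g(y).
\]

(ii) Let $t=y_i$. Since $t>\theta_i(y')$, we have $i\notin S_t(y')$ and $S_t(y')+i\in\I$. This forces $y_i'<t$, for otherwise the run on $y'$ would have kept $i$. The bidders who precede $i$ in the run on $y$ therefore form an initial segment of the run on $y'$, and they all have weight at least $t$. When the run on $y$ reaches $i$, it holds a subset of $S_t(y')$, so it keeps $i$.
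\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Fix a value profile $v$. Let $X_i$ be bidder $i$'s random price if that price is at most $v_i$, and let $X_i=0$ otherwise. The revenue at $v$ is $g(X)$. The coordinates of $X$ are independent because $v$ is fixed. Let $X'$ be an independent copy of $X$.

By Lemma~\ref{lem:thresholds}(ii), bidder $i$ is served whenever $X_i>\theta_i(X_i',X_{-i})$. The pair $\bigl(X_i,(X_i',X_{-i})\bigr)$ has the same distribution as $(X_i,X')$. Hence
\[
\E[g(X)]\ \ge\ \sum_i\E\bigl[X_i\,\ind[X_i>\theta_i(X')]\bigr].
\]
For the remaining terms, condition on $X'$ and apply~\eqref{eq:dual} with $c=\theta(X')$, followed by Lemma~\ref{lem:thresholds}(i):
\[
\sum_i\E\bigl[X_i\,\ind[X_i\le\theta_i(X')]\ \big|\ X'\bigr]\ \le\sum_{(i,p):\,p\le\theta_i(X')}p\,\xi_{ip}\ \le\ \ell\,g(X')+\mu .
\]
Taking expectations and adding the two bounds gives
\[
(\ell+1)\,\E[g(X)]\ \ge\ \sum_i\E[X_i]-\mu\ =\sum_{(i,p)}p\,\xi_{ip}\,\ind[v_i\ge p]-\mu .
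\]
This holds for every $v$. Under any compatible distribution of $v$, the right-hand side has expectation $\mathrm{LP}$. The guarantee is thus at least $\mathrm{LP}/(\ell+1)\ge R^*/(\ell+1)$.
\end{proof}

\subsection{Deterministic Prices and Computational Efficiency for Matroids}

In general, fixing the random prices could help the Adversary, who may then tailor the correlation to them. For matroids it does not, because one distribution is worst for all prices at once.

\begin{corollary}\label{cor:matroid}
If $\I$ is a matroid, then for all marginals there are deterministic prices $p$ with $R(p)\ge R^*/2$.
\end{corollary}

\begin{proof}
Fix $p$. On a matroid the greedy algorithm is optimal. The revenue is therefore $f_p(A)$, where $A=\{i:v_i\ge p_i\}$ and $f_p$ is the rank function weighted by the finite prices, which is submodular. Lov\'asz~\cite{Lovasz} showed that, among all random sets with given inclusion probabilities $\pi_i$, the expectation of a submodular function is minimized by $\{i:\pi_i\ge u\}$ with $u$ uniform on $[0,1]$.

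Let $F^\circ$ be the comonotone distribution, which draws one uniform $u$ and sets $v_i=\max\{p\in V_i:q_i(p)\ge u\}$. Under $F^\circ$ we have $A=\{i:q_i(p_i)\ge u\}$ almost surely, whatever the prices are. So $R(p)=\Rev(p,F^\circ)$ for every $p$. For the random prices of Theorem~\ref{thm:system} with $\ell=1$, it follows that
\begin{equation}\label{eq:average}
\E[R(p)]=\E[\Rev(p,F^\circ)]\ge\mathrm{LP}/2\ge R^*/2 .
\end{equation}
Some realization of $p$ attains this bound.
\end{proof}

\begin{proposition}\label{prop:poly}
Suppose that a matroid is given by an independence oracle and that the marginals are given as lists of rational values and probabilities. For $\varepsilon,\delta\in(0,\frac12)$, one can find prices $p$ that satisfy $R(p)\ge(\frac12-\varepsilon)R^*$ with probability at least $1-\delta$, in time polynomial in the input size, $1/\varepsilon$ and $\log(1/\delta)$.
\end{proposition}

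The proof appears in Appendix~\ref{app:omitted}.

\appendix

\section{Proofs Omitted from Sections~\ref{sec:adversary} and~\ref{sec:matroid}}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:onebuyer}]
Let $a_1<\dots<a_m$ be the possible values. Set $\Delta_1=x(a_1)$ and $\Delta_j=x(a_j)-x(a_{j-1})$ for $j\ge2$. Truthfulness makes $x$ nondecreasing, so $\Delta_j\ge0$ and $\sum_j\Delta_j\le1$.

Individual rationality gives $t(a_1)\le a_1\Delta_1$. Since type $a_j$ does not prefer to report $a_{j-1}$, we have $t(a_j)-t(a_{j-1})\le a_j\Delta_j$. Thus $t(a_k)-c\,x(a_k)\le\sum_{j\le k}(a_j-c)\Delta_j$ for every $k$, and
\[
\E[t(v)-c\,x(v)]\ \le\ \sum_j\Delta_j\,(a_j-c)\Pr[v\ge a_j].
\]
The terms with $a_j\le c$ are nonpositive, and every other term is at most $\Delta_j\sigma$. The sum is at most $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
We first solve the dual program. It has one variable for each offer and the variable $\mu$, so by the ellipsoid method it suffices to separate the constraints~\eqref{eq:dual}~\cite{GLS}.

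For a set $Q$ of offers, let $c^Q_i$ be the largest price that $Q$ offers to $i$, or $0$ if there is none. Replace each bidder in the matroid by parallel copies, one for each of her offers, weighted by their prices. Then $Q\mapsto W(c^Q)$ is a weighted rank function of this matroid. It is therefore submodular, and the greedy algorithm evaluates it. Consider the submodular function
\[
Q\ \mapsto\ W(c^Q)+\mu-\sum_{(i,p)\in Q}p\,\xi_{ip}.
\]
Adding to $Q$ all offers $(i,p)$ with $p\le c_i^Q$ does not change $c^Q$ and does not increase this function. Its minimum is thus the smallest slack in~\eqref{eq:dual}. Submodular functions can be minimized in polynomial time~\cite{GLS}, which gives the separation oracle.

Next, sample price vectors from an optimal $\xi$. Each satisfies $0\le R(p)\le R^*\le\mathrm{LP}$, and $\E[R(p)]\ge\mathrm{LP}/2$ by~\eqref{eq:average}. So each sample has $R(p)\ge(\frac12-\varepsilon)\mathrm{LP}$ with probability at least $\varepsilon$. We can compute $R(p)=\Rev(p,F^\circ)$ exactly, because under $F^\circ$ the set $\{i:v_i\ge p_i\}$ takes at most $n+1$ values. The best of $\lceil\varepsilon^{-1}\ln(1/\delta)\rceil$ samples has the required guarantee with probability at least $1-\delta$.
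\end{proof}

\end{document}
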